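\documentclass[11pt]{amsart}
\usepackage[top=1in, bottom=1in, left=1.3in, right=1.3in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\diam}{diam}

\begin{document}
\title[Short proofs of Nie's bounds on Lyapunov exponents]{Short proofs of Nie's bounds on nonarchimedean Lyapunov exponents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $f$ be a tame polynomial over a complete and algebraically closed nonarchimedean field of characteristic $0$. Nie proved that if $f$ has exactly one Julia critical point $c$ and no wandering nonclassical Julia points, then $|(f^n)'(f(c))|$ is bounded away from $0$. We prove this by a single induction on pullbacks of a disk, without dynamical trees or marked grids. The same induction gives a bound for nontame polynomials. We also derive Nie's lower bound for the Lyapunov exponents of invariant measures from the monotone convergence theorem, with no integrability assumption.
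\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Throughout, $K$ is an algebraically closed field of characteristic $0$, complete for a nontrivial nonarchimedean absolute value $|\cdot|$. Logarithms are taken in base $p$, where $p$ is the residue characteristic of $K$ if this is positive, and $p=e$ otherwise. We write $\mathsf{P}^1$ for the Berkovich projective line over $K$ and $\mathsf{H}^1:=\mathsf{P}^1\setminus(K\cup\{\infty\})$ for its set of nonclassical points.

Let $f\in K[z]$ have degree $d\ge 2$, Berkovich Julia set $J(f)$ and chordal derivative $f^\#$, and put $J_I(f):=J(f)\cap K$. The \emph{lower Lyapunov exponent} at $\xi\in J(f)$ is
$$L_f^-(\xi):=\liminf_{n\to\infty}\frac1n\sum_{j=0}^{n-1}\log_pf^\#(f^j(\xi)),$$
and it is written $L_f(\xi)$ when the limit exists. The \emph{Lyapunov exponent} of an invariant probability measure $\mu$ on $J(f)$ is $L(f,\mu):=\int\log_pf^\#\,d\mu$.

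Nie \cite{Nie} proved two theorems on these exponents, one for invariant measures and one for critical values. This paper gives a short proof of each.

\subsection{Statement of main results}

Both bounds involve the local degrees of $f$ through the constant
$$\kappa=\kappa(f):=\min_{\xi\in\mathsf{P}^1}\log_p|\deg_\xi f|.$$
It satisfies $\kappa_d\le\kappa\le0$, where $\kappa_d:=\min_{1\le\ell\le d}\log_p|\ell|$. We call a Borel set $E\subset J(f)$ \emph{invariant} for a measure $\mu$ if $E$ and $f^{-1}(E)$ differ by a $\mu$-null set.

\begin{theorem}\label{thm:bound}
For every polynomial $f\in K[z]$ of degree $d\ge2$ there is $C>0$ with the following property. If $\mu$ is an $f$-invariant Radon probability measure on $J(f)$, then $\log_pf^\#$ is $\mu$-integrable, and
\begin{enumerate}
\item $\kappa\le L_f(\xi)\le C$ for $\mu$-almost every $\xi\in J(f)$;
\item $\kappa\,\mu(E)\le\int_E\log_pf^\#\,d\mu\le C\mu(E)$ for every invariant set $E$.
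\end{enumerate}
In particular, $L(f,\mu)\ge\kappa\ge\kappa_d$.
\end{theorem}

Restricting (1) to $J_I(f)$ and taking $E=J(f)\cap\mathsf{H}^1$ in (2) gives \cite[Theorem 1.1]{Nie}, without its hypothesis that $\log_p\diam(\cdot)$ be integrable. The pointwise upper bound is written there as a constant times $\mu(J_I(f))$, for $\mu(J_I(f))>0$. That form results from replacing $C$ by $C/\mu(J_I(f))$, and Example \ref{ex} shows that its constant has to depend on $\mu$.

The polynomial $f$ is \emph{tame} if its ramification locus $\{\xi:\deg_\xi f\ge2\}$ is a locally finite tree. It is standard that the residue characteristic then divides no local degree of $f$ (see \cite[Section 2]{Trucco} and \cite{Faber}). Thus $\kappa=0$ for tame $f$, and we use tameness in no other way. The next statement contains \cite[Corollaries 1.2 and 1.3]{Nie}.

\begin{corollary}\label{cor:tame}
In Theorem \ref{thm:bound}, suppose that $f$ is tame. Then $L_f\ge0$ almost everywhere, with equality almost everywhere on $J(f)\cap\mathsf{H}^1$. Hence $L(f,\mu)\ge0$ and $\int_{J(f)\cap\mathsf{H}^1}\log_pf^\#\,d\mu=0$.
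\end{corollary}

We turn to critical values. By critical points we mean the zeros of $f'$ in $K$. A point is \emph{wandering} if its forward orbit is infinite. The tame case of the following result is \cite[Theorem 1.4]{Nie}, and its proof is our main purpose.

\begin{theorem}\label{thm:main}
Let $f\in K[z]$ have degree at least $2$. Assume that no point of $J(f)\cap\mathsf{H}^1$ is wandering and that $J_I(f)$ contains exactly one critical point $c$. Then there is $\alpha>0$ such that
$$|(f^n)'(f(c))|\ge p^{n\kappa-\alpha}\quad\text{for all } n\ge1,$$
and so $L_f^-(f(c))\ge\kappa$. In particular, if $f$ is tame, then $|(f^n)'(f(c))|\ge p^{-\alpha}$ for all $n\ge1$, and $L_f^-(f(c))\ge0$.
\end{theorem}

It follows from an estimate that holds for every polynomial.

\begin{proposition}\label{prop:main}
Let $f\in K[z]$ have degree at least $2$ and let $v\in J_I(f)$. Set
$$P:=\{f^j(w): j\ge0,\ w\text{ is a critical value of } f,\ w\ne v\}.$$
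If $n\ge0$ and the open disk of radius $r>0$ about $f^n(v)$ is disjoint from $P$, then
\begin{equation}\label{equ:main}
|(f^n)'(v)|\ge p^{n\kappa}\,\frac{r}{\max\{r,|f^n(v)-v|\}}.
\end{equation}
\end{proposition}

\subsection{Motivation and background}

The complex models for the two theorems are due to Przytycki \cite{Prz}, for invariant measures on the Julia set of a rational map, and to Levin, Przytycki and Shen \cite{LPS}, for the critical value of a unicritical polynomial. Rivera-Letelier \cite[Appendix A]{RL} later shortened Przytycki's proof.

Over $K$, Jacobs \cite{Jacobs} bounded the exponent of the equilibrium measure from below. For a general invariant measure, Nie treats the two parts of the Julia set separately. On $J_I(f)$ he adapts Przytycki's analysis of close approaches to critical points. On $J(f)\cap\mathsf{H}^1$ he follows Jacobs and integrates the coboundary of $\log_p\diam(\cdot)$. Favre and Rivera-Letelier \cite[Corollaire 3.7]{FRL} have since extended the lower bound to rational maps, for all ergodic measures not supported on an attracting cycle, by relating the exponent to wild ramification. We therefore claim no novelty for the statement of Theorem \ref{thm:bound}. Our proof is limited to polynomials, but it handles all invariant measures and both parts of $J(f)$ at once.

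The only earlier proof of the tame case of Theorem \ref{thm:main} that we know is Nie's. It expresses the derivative through lengths in Trucco's tree \cite{Trucco}, removes a subtree spanned by the other critical orbits, and compares the remaining edges by means of the marked grid of $c$. Our argument is closer to \cite[Lemma 2.1]{LPS}, from which we take two ideas. One is to pull back a disk about $f^n(v)$ that just misses $v$. The other is that no pullback can contain the original disk. In \cite{LPS} these are combined with Koebe estimates, a second lemma for orbits that stay away from $v$, and a decomposition of the orbit at closest returns. Here the induction on \eqref{equ:main} replaces those steps.

\subsection{Brief overview of the proofs}

Up to a factor between $p^\kappa$ and $1$, the size of $f'$ on a disk is the ratio by which $f$ changes its diameter (Lemma \ref{lem:ratio}). For Theorem \ref{thm:bound}, we apply this to the $n$-th preimages of one large disk. There are finitely many of them, so the resulting coboundary is bounded and has integral $0$. Then we let $n\to\infty$.

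For Proposition \ref{prop:main}, we pull a disk back along the orbit of $v$ and cut the orbit at the last time $k$ at which the pullback contains $v$. After time $k$ the pullbacks contain no critical value, so the ratios of diameters telescope. At time $k$ the fraction in \eqref{equ:main} equals $1$, so the induction loses nothing. The hypotheses of Theorem \ref{thm:main} serve only to provide a radius $r$ independent of $n$.

\subsection*{Structure of the paper}
Section \ref{sec:poly} recalls textbook facts and proves two known lemmas. Section \ref{sec:measure} proves Theorem \ref{thm:bound} and Corollary \ref{cor:tame}. Section \ref{sec:crit}, which is independent of Section \ref{sec:measure}, proves Proposition \ref{prop:main} and Theorem \ref{thm:main}. Section \ref{sec:ex} gives the example. No result of \cite{Nie} is used.

\section{Polynomial dynamics background}\label{sec:poly}

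The facts recalled without proof in this section can be found in \cite{BR} and \cite{Ben}.

\subsection{Berkovich space}

For $x\in K$ and $r>0$, let $D(x,r):=\{y\in K:|y-x|<r\}$. Every point of this disk is a center of it.

The points $\xi$ of $\mathsf{A}^1:=\mathsf{P}^1\setminus\{\infty\}$ are the multiplicative seminorms $\|\cdot\|_\xi$ on $K[z]$ extending $|\cdot|$. The topology is the weakest one making all the maps $\xi\mapsto\|g\|_\xi$ continuous. For $x\in K$ and $r\ge0$, the point $\xi_{x,r}$ is given by
$$\Big\|\sum_i a_i(z-x)^i\Big\|_{\xi_{x,r}}=\max_i|a_i|r^i,$$
and $\xi_{x,0}$ is identified with $x$. The Borel function $\diam(\xi):=\inf_{x\in K}\|z-x\|_\xi$ vanishes exactly on $K$, and $\diam(\xi_{x,r})=r$.

Write $\xi\preceq\eta$ if $\|g\|_\xi\le\|g\|_\eta$ for all $g\in K[z]$. On the points $\xi_{x,r}$ this order is the inclusion of closed disks. For each $\eta$, the set $\{\xi:\xi\preceq\eta\}$ is compact and the set $\{\xi:\xi\prec\eta\}$ is open. The points $\eta\succeq\xi$ form a ray $[\xi,\infty[$, which is parametrized homeomorphically by the diameter. Every $\eta\succ\xi$ has the form $\xi_{x,r}$ with $r>0$.

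\subsection{Polynomial maps}

A nonconstant polynomial $g$ acts continuously on $\mathsf{A}^1$, with finite fibers. It maps $[\xi,\infty[$ onto $[g(\xi),\infty[$ by an increasing homeomorphism. If $g=\sum_ia_i(z-x)^i$ and $r>0$, then
\begin{equation}\label{equ:image}
g(D(x,r))=D(g(x),s)\quad\text{and}\quad g(\xi_{x,r})=\xi_{g(x),s},\quad\text{where } s=\max_{i\ge1}|a_i|r^i.
\end{equation}
The largest index attaining this maximum is the local degree of $g$ at $\xi_{x,r}$. Since $r\mapsto s$ is a bijection of $]0,\infty[$, every open disk about $g(x)$ is the image of a unique open disk about $x$.

From now on $f\in K[z]$ has degree at least $2$. The following estimate is well known; compare \cite[Section 3]{BIJL}, \cite[Lemma 5]{Jacobs} and \cite[Proposition 2.6]{Nie}.

\begin{lemma}\label{lem:ratio}
If $\xi=\xi_{x,r}$ with $r>0$, then
$$p^\kappa\,\frac{\diam(f(\xi))}{\diam(\xi)}\le\|f'\|_\xi\le\frac{\diam(f(\xi))}{\diam(\xi)}.$$
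If moreover $D(x,r)$ contains no critical point, then $\|f'\|_\xi=|f'(x)|$.
\end{lemma}

\begin{proof}
Write $f=\sum_i a_i(z-x)^i$, and let $s=\diam(f(\xi))$ and $m=\deg_\xi f$. Then $r\|f'\|_\xi=\max_{i\ge1}|i||a_i|r^i$ is at most $s$ and at least $|m||a_m|r^m=|m|s\ge p^\kappa s$. For the last assertion, split $f'$ into linear factors and note that $\|z-c\|_\xi=\max\{r,|x-c|\}=|x-c|$ when $c\notin D(x,r)$.
\end{proof}

\subsection{Basic dynamics}

The filled Julia set $\mathcal{K}(f)$ consists of the points whose orbits do not tend to $\infty$, and $J(f)=\partial\mathcal{K}(f)$. Both sets are compact and completely invariant. Fix a large $R$ and put $\zeta:=\xi_{0,R}$. Since the leading term of $f$ dominates near $\infty$, we have
\begin{equation}\label{equ:K}
\zeta\prec f(\zeta)\quad\text{and}\quad\mathcal{K}(f)=\{\xi\in\mathsf{A}^1:f^n(\xi)\prec\zeta\text{ for all }n\ge0\}.
\end{equation}

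\begin{lemma}\label{lem:max}
The Julia set is the set of maximal elements of $\mathcal{K}(f)$ for $\preceq$. In particular, if $x\in J_I(f)$, then no iterate $f^m$ with $m\ge1$ maps a disk $D(x,r)$ into itself.
\end{lemma}

\begin{proof}
If $\xi$ is maximal in $\mathcal{K}(f)$, then $]\xi,\infty[$ lies outside $\mathcal{K}(f)$ and accumulates at $\xi$, so $\xi\in J(f)$. If $\xi\prec\eta$ for some $\eta\in\mathcal{K}(f)$, then the points strictly below $\eta$ form a neighborhood of $\xi$ contained in $\mathcal{K}(f)$, so $\xi\notin J(f)$. Finally, if $f^m$ maps $D(x,r)$ into itself, then $f^m(\xi_{x,r})\preceq\xi_{x,r}$. Hence $\xi_{x,r}\in\mathcal{K}(f)$ and $x$ is not maximal.
\end{proof}

The chordal derivative is $f^\#(\xi)=\|f'\|_\xi\max\{1,\|z\|_\xi\}^2/\max\{1,\|f\|_\xi\}^2$. Thus
\begin{equation}\label{equ:chordal}
\log_pf^\#(\xi)=\log_p\|f'\|_\xi+h(\xi)-h(f(\xi)),
\end{equation}
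where $h(\xi):=2\log_p\max\{1,\|z\|_\xi\}$ is bounded on $J(f)$. We may therefore replace $f^\#$ by $\|f'\|$ in $L_f^-$, in $L_f$, and in integrals over invariant sets.

\section{Lower bound for invariant measures}\label{sec:measure}

The points $\pi_n(\xi)$ below are Trucco's dynamical sequences \cite[Section 3]{Trucco}, started from $\zeta$.

\begin{proof}[Proof of Theorem \ref{thm:bound}]
For $\xi\in J(f)$ and $n\ge0$, let $\pi_n(\xi)$ be the unique point of $]\xi,\infty[$ that $f^n$ maps to $\zeta$. Uniqueness and $\zeta\prec f(\zeta)$ give
$$f(\pi_{n+1}(\xi))=\pi_n(f(\xi))\quad\text{and}\quad\pi_{n+1}(\xi)\prec\pi_n(\xi).$$
The decreasing sequence $\pi_n(\xi)$ has a limit $\eta\succeq\xi$, and $f^n(\eta)\prec\zeta$ for all $n$. So $\eta\in\mathcal{K}(f)$, and $\eta=\xi$ by Lemma \ref{lem:max}.

The map $\pi_n$ takes values in the finite set $f^{-n}(\zeta)$, and its fiber over a value $\omega$ is the closed set $\{\xi\in J(f):\xi\preceq\omega\}$. Hence $u_n:=\log_p\diam(\pi_n(\cdot))$ is a bounded Borel function. By Lemma \ref{lem:ratio},
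$$\log_p\|f'\|_{\pi_{n+1}(\xi)}\ge\kappa+u_n(f(\xi))-u_{n+1}(\xi)\ge\kappa+u_n(f(\xi))-u_n(\xi).$$
The integral of the right side over an invariant set $E$ is $\kappa\,\mu(E)$. The left side is at most $\log_p\|f'\|_\zeta$ and decreases to $\log_p\|f'\|_\xi$. By monotone convergence and \eqref{equ:chordal},
\begin{equation}\label{equ:int}
\int_E\log_pf^\#\,d\mu\ge\kappa\,\mu(E).
\end{equation}

Let $C>0$ be an upper bound for $\log_pf^\#$ on the compact set $J(f)$. Then \eqref{equ:int} gives (2) and, for $E=J(f)$, the integrability of $\log_pf^\#$. By Birkhoff's theorem, $L_f$ exists almost everywhere and has the same integral as $\log_pf^\#$ over each invariant set. Applying \eqref{equ:int} to $E=\{L_f<\kappa\}$ shows that this set is null. As $L_f\le C$ wherever it exists, (1) follows.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:tame}]
Since $\kappa=0$, Theorem \ref{thm:bound} gives $L_f\ge0$ almost everywhere. The upper bound in Lemma \ref{lem:ratio} extends to every $\xi\in\mathsf{H}^1$ by continuity along $[\xi,\infty[$. For $\xi\in J(f)\cap\mathsf{H}^1$ it yields
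$$\prod_{j=0}^{n-1}\|f'\|_{f^j(\xi)}\le\frac{\diam(f^n(\xi))}{\diam(\xi)}\le\frac{R}{\diam(\xi)},$$
so $L_f(\xi)\le0$ whenever it exists. The assertions on integrals follow from Birkhoff's theorem.
\end{proof}

\section{Lower bound at the critical value}\label{sec:crit}

\begin{proof}[Proof of Proposition \ref{prop:main}]
Write $v_j:=f^j(v)$. We use strong induction on $n$, for all $r$ at once.

Suppose first that $v_n=v$, which includes the case $n=0$. Then $|(f^n)'(v)|\ge1$, and \eqref{equ:main} holds. Indeed, otherwise $n\ge1$ and, by \eqref{equ:image}, $f^n$ maps a small disk about $v$ into itself, contrary to Lemma \ref{lem:max}.

Now let $v_n\ne v$. Replacing $r$ by $\min\{r,|v_n-v|\}$ does not change \eqref{equ:main}, so we assume that $r\le|v_n-v|$. Pull back $D_n:=D(v_n,r)$ along the orbit, to get disks
$$D_j=D(v_j,r_j)\quad\text{with}\quad f(D_j)=D_{j+1}\quad(0\le j<n),\qquad r_n=r.$$
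All of them are disjoint from $P$, because $f(P)\subset P$. We have $v\in D_0$ and $v\notin D_n$. Let $k<n$ be the largest index with $v\in D_k$.

Since $|v_k-v|<r_k$, the induction hypothesis applied to $D_k$ gives
\begin{equation}\label{equ:head}
|(f^k)'(v)|\ge p^{k\kappa}.
\end{equation}
The disks $D_{k+1},\dots,D_n$ avoid $P\cup\{v\}$, which contains all critical values. So $D_k,\dots,D_{n-1}$ contain no critical point, and Lemma \ref{lem:ratio} gives
\begin{equation}\label{equ:tail}
|(f^{n-k})'(v_k)|\ge\prod_{j=k}^{n-1}p^\kappa\,\frac{r_{j+1}}{r_j}=p^{(n-k)\kappa}\,\frac{r}{r_k}.
\end{equation}
Finally, $r_k\le|v_n-v|$. Otherwise $r_k>|v_n-v|\ge r$, so $D_k=D(v,r_k)$ would contain $D_n=f^{n-k}(D_k)$, contrary to Lemma \ref{lem:max}. Multiplying \eqref{equ:head} and \eqref{equ:tail} now gives \eqref{equ:main}.
\end{proof}

It remains to keep the other critical orbits away from $J_I(f)$. This step corresponds to \cite[Proposition 3.5]{Nie}.

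\begin{proof}[Proof of Theorem \ref{thm:main}]
We claim that the orbit of any $y\in K\setminus J(f)$ is at positive distance from $J_I(f)$. If $f^j(y)\to\infty$, this holds because $J_I(f)$ is closed and bounded in $K$ and contains no point of the orbit.

Otherwise $y\in\mathcal{K}(f)$. By compactness there is a largest $t\ge0$ with $\xi_{y,t}\in\mathcal{K}(f)$. By Lemma \ref{lem:max}, $\xi_{y,t}\in J(f)$, so $t>0$, and by hypothesis $\xi_{y,t}$ has a finite orbit. Hence $f^j(\xi_{y,t})=\xi_{f^j(y),t_j}$ with $\min_jt_j>0$. The points of $D(f^j(y),t_j)$ lie strictly below $f^j(\xi_{y,t})\in\mathcal{K}(f)$, so none of them is in $J(f)$. This proves the claim.

Take $v=f(c)$ in Proposition \ref{prop:main}. The set $P$ is contained in the orbits of the finitely many critical points other than $c$, and these lie outside $J(f)$. By the claim, there is $0<\delta<R$ such that $D(f^n(v),\delta)\cap P=\emptyset$ for all $n$. Since $|f^n(v)-v|\le R$ by \eqref{equ:K}, we obtain
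$$|(f^n)'(v)|\ge p^{n\kappa}\,\delta/R.$$
This is the required bound with $\alpha:=\log_p(R/\delta)>0$. By \eqref{equ:chordal}, it gives $L_f^-(v)\ge\kappa$.
\end{proof}

\section{An example}\label{sec:ex}

The following example explains the form of the upper bound in Theorem \ref{thm:bound}(1).

\begin{example}\label{ex}
Let $f(z)=z^2+az^3$ with $0<|a|<1$. The point $\xi_{0,1}$ is fixed and $\xi_{0,r}$ escapes for $r>1$, so $\xi_{0,1}\in J(f)$. The equation $ax^2+x=1$ has a root with $|x|=1/|a|$. This root is a fixed point with $|f'(x)|=|3-x|=1/|a|>1$, so $x\in J_I(f)$. For $0<\varepsilon<1$, the invariant measure $\mu=\varepsilon\delta_x+(1-\varepsilon)\delta_{\xi_{0,1}}$ has $\mu(J_I(f))=\varepsilon$, while $L_f(x)=-\log_p|a|>0$ does not depend on $\varepsilon$. So the bound $L_f\le C\mu(J_I(f))$ cannot hold almost everywhere on $J_I(f)$ with $C$ independent of $\mu$.
\end{example}

\end{document}
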